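# Sharp bounds for maximum likelihood thresholds of dense graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a graph on $n$ vertices with generic completion rank at least $n-5$. We prove that its maximum likelihood threshold equals its generic completion rank, unless $G$ is an iterated cone over $K_{5,5}$. In particular, equality holds for every graph with at most 19 non-edges, which is best possible, and $K_{5,5}$ is the only exception on at most 10 vertices. We also give a closed formula for both parameters when the complement of $G$ has maximum degree $\Delta$ and at least $\Delta(2\Delta-1)$ edges. The same argument proves the minimum degree conjecture of Krivelevich, Lew and Michaeli on graph rigidity.

## 1. Introduction

The *maximum likelihood threshold* $\operatorname{mlt}(G)$ is the least number of samples for which the maximum likelihood estimate in the Gaussian graphical model of $G$ exists almost surely. The *generic completion rank* $\operatorname{gcr}(G)$ is $d+1$, where $d$ is least such that $G$ is $d$-independent, that is, independent in the generic $d$-dimensional rigidity matroid [10]. Both parameters are monotone under taking subgraphs.

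### Previous results

Uhler [18] proved that $\operatorname{mlt}(G)\le\operatorname{gcr}(G)$. Blekherman and Sinn [3] showed that $\operatorname{mlt}(K_{5,5})=4$ and $\operatorname{gcr}(K_{5,5})=5$. Bernstein, Dewar, Gortler, Nixon, Sitharam and Theran proved equality when $\operatorname{gcr}(G)\le4$ [2]. In [1] they proved equality when

- $G$ has at most 9 vertices;
- $G$ has at most 24 edges;
- $G$ has at most 5 non-edges;
- $G$ is connected, with minimum degree at most 4 and maximum degree at most 5.

Their proof of the third statement works whenever $\operatorname{gcr}(G)\ge n-2$, and so in fact covers 9 non-edges. They left the optimal number open, noting that $K_{5,5}$ has 20 non-edges. I know of no later improvement of these four bounds. The rigidity matroid itself has been described for $n\le d+6$ [9, 13].

Krivelevich, Lew and Michaeli [15] conjectured that a graph on $n>d$ vertices is $d$-rigid whenever its minimum degree satisfies
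$$\delta(G)\ge\max\Big\{\frac{n+d}2-1,\ 2d-\frac{d(d+1)}n\Big\}.\tag{1}$$
They proved this for $d\le(\sqrt{8n-15}-1)/4$, and Jordán, Liu and Villányi [14] proved it for $d\le n/29$. Haslegrave, Michaeli and Nixon [11] recently proved it when the complement of $G$ has maximum degree at most two and no component $C_3$ or $C_4$.

### New results

For $n\ge10$, let $B_n$ be the graph obtained from $K_{5,5}$ by coning $n-10$ times. Its complement consists of two disjoint copies of $K_5$ and $n-10$ isolated vertices.

**Theorem A.** *Let $G$ have $n$ vertices and $\operatorname{gcr}(G)\ge n-5$. Then $\operatorname{mlt}(G)=\operatorname{gcr}(G)$ unless $G\cong B_n$. Moreover, $\operatorname{mlt}(B_n)=n-6$ and $\operatorname{gcr}(B_n)=n-5$.*

**Theorem B.** *Let $G$ have $n$ vertices, and let its complement have $m$ edges and maximum degree $\Delta$. If $m\ge\Delta(2\Delta-1)$, then*
$$\operatorname{mlt}(G)=\operatorname{gcr}(G)=n+1-\Big\lfloor\frac{1+\sqrt{8m+1}}2\Big\rfloor .$$

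**Corollary C.** *We have $\operatorname{mlt}(G)=\operatorname{gcr}(G)$ in each of the following cases.*

1. *$G$ has at most 20 non-edges and $G\not\cong B_n$. In particular, 19 non-edges always suffice, and 19 is best possible.*
2. *$G$ has at most 10 vertices and $G\not\cong K_{5,5}$.*
3. *$\delta(G)\ge n-4$. This is best possible, since $\delta(B_n)=n-5$.*
4. *$G$ is connected, has maximum degree at most 5, and $G\not\cong K_{5,5}$.*

**Theorem D.** *Let $d\ge1$, and let $G$ be a graph on $n\ge d+2$ vertices that is not $d$-independent. If $\delta(G)\ge(n+d-2)/2$, then $G$ is $d$-rigid. If $\delta(G)\ge(n+d-1)/2$, then $G$ is globally $d$-rigid. Consequently, condition (1) implies $d$-rigidity for all $n>d$.*

For fixed $p>3/4$, the random graph $G(n,p)$ satisfies the hypothesis of Theorem B with high probability. This confirms, in that range, the expectation in [1] that the two parameters usually agree. The method does not reach $p=1/2$, and we do not improve the 24-edge bound, which is already sharp.

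We work in the dual setting of symmetric tensors [4, 13]. The main new tool is a second-order constraint on degenerate stresses, Lemma 1(c). Its first-order counterpart is related to the study of contact loci in [8]. To construct semidefinite stresses we adapt the orthogonal representations of Lovász, Saks and Schrijver [16], following an idea of Connelly, Gortler and Theran [7].

## 2. The dual formulation

Let $H$ be a graph on $[n]$, let $1\le t\le n$, and put $V=\mathbb R^t$. We write $e(H)$ for the number of edges of $H$. A configuration $v=(v_1,\dots,v_n)\in V^n$ is *generic* if its coordinates are algebraically independent over $\mathbb Q$. Define
$$S(v)=\{Q\text{ a symmetric bilinear form on }V:\ Q(v_i,v_j)=0\text{ for all edges }ij\text{ of }H\}.$$

Call $H$ **$t$-positive** if $S(v)$ contains a nonzero positive semidefinite form for some generic $v$. The configurations admitting such a form constitute a semialgebraic set defined over $\mathbb Q$. Hence $H$ is $t$-positive exactly when this set has nonempty interior.

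We use the following characterization from [3, §1]. Let $L_G$ be the space of symmetric matrices that vanish at the non-edges of $G$. Then $\operatorname{gcr}(G)>r$ if and only if a generic $r$-dimensional subspace of $\mathbb R^n$ lies in the kernel of a nonzero matrix in $L_G$. Similarly, $\operatorname{mlt}(G)>r$ if and only if some generic $r$-dimensional subspace lies in the kernel of a nonzero positive semidefinite matrix in $L_G$.

Let $\pi:\mathbb R^n\to V$ send $e_i$ to $v_i$. For generic $v$, the symmetric matrices that annihilate $\ker\pi$ are exactly the matrices $(Q(v_i,v_j))_{ij}$. So if $H$ is the complement of $G$, then
$$\operatorname{gcr}(G)>n-t\iff S(v)\ne0,\qquad \operatorname{mlt}(G)>n-t\iff H\text{ is }t\text{-positive}.\tag{2}$$

**Notation.** Fix a generic $v$ and write $S=S(v)$. Let $\mathcal H$ be the space of symmetric $n\times n$ matrices supported on the edges of $H$; these have zero diagonal. Define
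$$\varphi:\mathcal H\to\operatorname{Sym}^2V,\qquad \varphi(A)=\sum_{i,j}A_{ij}\,v_i\otimes v_j,\qquad \nu=\dim\ker\varphi .$$
The space $S$ is the annihilator of $\varphi(\mathcal H)$, so
$$\dim S=\binom{t+1}2-e(H)+\nu.\tag{3}$$

When $S\neq0$, fix $Q\in S$ of maximum rank $k\ge1$, and put
$$K=\ker Q,\qquad \kappa=\dim K=t-k,\qquad E=V/K.$$
The form $Q$ induces a nondegenerate, possibly indefinite, form $\langle\ ,\ \rangle$ on $E$. We extend it to $E^n=\mathbb R^n\otimes E$ by summing over coordinates. Let $u_i\in E$ be the image of $v_i$.

For $C\subseteq[n]$, put
$$E_C=\operatorname{span}\{u_i:i\in C\},\qquad D(C)=\Big\{z\in\mathbb R^C:\sum z_iu_i=0\Big\}\subseteq\mathbb R^n.$$
Any $t$ of the $v_i$ form a basis of $V$. Thus
$$E_C\ne E\quad\Longrightarrow\quad |C|\le\dim E_C+\kappa .\tag{4}$$

Matrices act on $E^n$ by $(A\xi)_i=\sum_jA_{ij}\xi_j$. Define
$$\mathcal A=\{A\in\mathcal H:Au=0\},\quad \mathcal T=\Big\{A\in\mathcal H:\sum A_{ij}u_i\otimes u_j=0\Big\},\quad N=\mathcal Tu\subseteq E^n .$$
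Finally, let $F_i$ be the span of the $u_j$ over the neighbours $j$ of $i$ in $H$. Every $\eta\in N$ has $\eta_i\in F_i\subseteq u_i^\perp$.

## 3. The key lemma

**Lemma 1.**

(a) *$\mathcal A=\varphi^{-1}(\operatorname{Sym}^2K)$ and $\varphi(\mathcal A)=\operatorname{Sym}^2K$. Hence $\dim\mathcal A=\nu+\binom{\kappa+1}2$.*

(b) *$\dim N\le\kappa k$.*

(c) *$A(N^\perp)\subseteq N$ for every $A\in\mathcal A$.*

(d) *If $\dim S=1$, then $D(C)\otimes E_C^\perp\subseteq N$ for every $C\subseteq[n]$.*

*Proof.* Since $v$ is generic, the spaces $S(v')$ for $v'$ near $v$ have a basis given by rational functions of $v'$ over $\mathbb Q$. All their members have rank at most $k$, because the relevant minors vanish at $v$ and hence identically. In particular, for any $w\in V^n$, every member of $S$ extends to a smooth family of forms in $S(v+\tau w)$, for small $\tau$.

Taking a Schur complement gives the following fact.

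$(*)$ If $a\ge1$ and $Q+\tau^aQ'+O(\tau^{a+1})$ has rank at most $k$ for all small $\tau$, then $Q'$ vanishes on $K\times K$.

(a) Apply $(*)$ to $Q+\tau Q'$ with $Q'\in S$. It shows that $S$ annihilates $\operatorname{Sym}^2K$, so $\operatorname{Sym}^2K\subseteq\varphi(\mathcal H)$. If $Au=0$, then the symmetric tensor $\varphi(A)$ lies in $V\otimes K$, hence in $\operatorname{Sym}^2K$.

Conversely, suppose $\varphi(A)\in\operatorname{Sym}^2K$. Take any $w\in V^n$ and a smooth family $Q_\tau\in S(v+\tau w)$ with $Q_0=Q$. Then
$$\sum_{i,j}A_{ij}\,Q_\tau(v_i+\tau w_i,\ v_j+\tau w_j)=0.\tag{5}$$
Differentiate at $\tau=0$. By $(*)$, the derivative $\dot Q_0$ annihilates $\varphi(A)$, so $\sum A_{ij}Q(w_i,v_j)=0$. As $w$ is arbitrary, $Au=0$.

(b) The kernel of $\operatorname{Sym}^2V\to\operatorname{Sym}^2E$ is the symmetric product $K\cdot V$. By (a), $\varphi$ embeds $\mathcal T/\mathcal A\cong N$ in $(K\cdot V)/\operatorname{Sym}^2K$, which has dimension $\kappa k$.

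(c) Let $\xi\in N^\perp$. The functional $B\mapsto\langle Bu,\xi\rangle$ on $\mathcal H$ vanishes on $\mathcal T$. It therefore equals $B\mapsto\sum B_{ij}\langle gu_i,u_j\rangle$ for some $g\in\operatorname{End}(E)$. Put $\xi'_i=\xi_i-gu_i$. Then
$$\langle\xi_i',u_j\rangle+\langle u_i,\xi'_j\rangle=0\quad\text{for every edge }ij\text{ of }H.$$

Lift each $\xi'_i$ to $w_i\in V$, and take a smooth family $Q_\tau\in S(v+\tau w)$ with $Q_0=Q$. Differentiating the edge equations shows that $\dot Q_0\in S$. Subtracting $\tau$ times a smooth extension of $\dot Q_0$, we may assume that
$$Q_\tau=Q+\tau^2Q''+O(\tau^3).$$
By $(*)$, $Q''$ vanishes on $K\times K$.

For $A\in\mathcal A$, the coefficient of $\tau^2$ in (5) now gives $\langle A\xi',\xi'\rangle=0$. Since $A$ is symmetric and $Au=0$, also $\langle A\xi,\xi\rangle=0$. This holds for all $\xi\in N^\perp$, so polarization gives $A(N^\perp)\subseteq N^{\perp\perp}=N$.

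(d) Let $\xi\in N^\perp$, and take $\xi'$, $w$ and $Q_\tau$ as in (c), with $\dot Q_0=0$. Since $\dim S=1$, the form $Q_\tau$ is, up to scale, a rational function of the configuration. By genericity, the family of linear functionals $Q_\tau(v_i+\tau w_i,\cdot)$, $i\in C$, has constant rank near $\tau=0$.

Hence each $z\in D(C)$ extends to a smooth family of linear relations among these functionals. Differentiating gives $\sum z_i\xi_i=\sum z_i\xi_i'\in E_C$. Thus $z\otimes E_C^\perp$ is orthogonal to $N^\perp$. ∎

**Proposition 2.** *If $S\ne0$ and $H$ has maximum degree $\Delta$, then*
$$2\nu\le\kappa\,(2\Delta-t-1).$$

*Proof.* If $\mathcal A=0$, then $\nu=\kappa=0$ by Lemma 1(a). So assume $\mathcal A\ne0$.

Order the pairs $i<j$ lexicographically. The *leading edge* of a nonzero $A\in\mathcal A$ is the first pair $ij$ with $A_{ij}\neq0$. For this pair, the rows of $A$ before row $i$ vanish, row $i$ has its first nonzero entry in position $j$, and row $j$ has its first nonzero entry in position $i$. Let $\Gamma$ be the graph of all leading edges, and let $d_i$ be the degree of $i$ in $\Gamma$. By Gaussian elimination, $e(\Gamma)=\dim\mathcal A$.

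Put
$$N_i=\{\eta_i:\ \eta\in N,\ \eta_l=0\text{ for all }l<i\},\qquad c_i=\dim N_i .$$
Then $\sum c_i=\dim N\le\kappa k$.

The $i$th row of any member of $\mathcal A$ is a linear relation among the $u_j$ with $j$ adjacent to $i$ in $H$. Among these rows are $d_i$ with distinct first nonzero positions. So $\dim F_i\le\Delta-d_i$. Since $N_i\subseteq F_i$, we get
$$c_i+d_i\le\Delta.\tag{6}$$

Next we claim that
$$c_i+c_j\ge k\quad\text{for every edge }ij\text{ of }\Gamma.\tag{7}$$
Let $A\in\mathcal A$ have leading edge $ij$, with $i<j$, and let $y\in N_j^\perp$. The functional $\eta\mapsto\langle\eta_j,y\rangle$ on $N$ vanishes whenever $\eta_1=\dots=\eta_{j-1}=0$. It is therefore a linear function of these coordinates. Hence $N^\perp$ contains a vector
$$\xi=(\xi_1,\dots,\xi_{j-1},y,0,\dots,0).$$
By Lemma 1(c), $A\xi\in N$. Its coordinates before the $i$th vanish, and its $i$th coordinate is $A_{ij}y$. So $N_j^\perp\subseteq N_i$, which proves (7).

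By (6) and (7), $k\le2\Delta-2$. The function $f(c)=c/(\Delta-c)$ is increasing and convex on $[0,\Delta)$. So every edge $ij$ of $\Gamma$ satisfies
$$\frac{c_i}{d_i}+\frac{c_j}{d_j}\ge f(c_i)+f(c_j)\ge2f(k/2)=\frac{2k}{2\Delta-k}.$$
Summing over the edges of $\Gamma$ gives $\kappa k\ge 2k\,e(\Gamma)/(2\Delta-k)$. By Lemma 1(a), this says
$$2\nu+\kappa(\kappa+1)\le\kappa(2\Delta-k).$$
Since $k+\kappa=t$, the result follows. ∎

**Proof of Theorem D.** Let $H$ be the complement of $G$ and let $t=n-d-1$. By [4], the $d$-dimensional rigidity matroid of $K_n$ is dual to the matroid of the symmetric products $v_iv_j$. Thus $G$ is $d$-independent exactly when $S=0$, and $d$-rigid exactly when $\nu=0$. Also
$$2\Delta-t-1=n+d-2-2\delta(G).$$

Under the first degree hypothesis, Proposition 2 gives $\nu=0$.

Under the second, it gives $\kappa=0$. Then $(Q(v_i,v_j))\in L_G$ has rank $n-d-1$ and generic kernel. Scale its rows and columns symmetrically so that the kernel contains the all-ones vector. The result is a stress matrix of rank $n-d-1$ of a generic $d$-dimensional framework. By Connelly's theorem [6], such a stress matrix implies global rigidity.

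Finally, assume (1). If $n=d+1$, then $G$ is complete. Otherwise, the second term in (1) gives $e(G)\ge dn-\binom{d+1}2$, so $G$ is $d$-rigid if it is $d$-independent. If it is not $d$-independent, the first statement applies. ∎

## 4. Constructing semidefinite forms

Call $Z\subseteq[n]$ *tight* if $\operatorname{span}\{v_i:i\in Z\}$ contains $K$.

**Lemma 3.** *Suppose $S\neq0$. Then $H$ is $t$-positive under either of the following conditions.*

(P1) *There are an ordered set $T\subseteq[n]$ and a graph homomorphism $r:H\to H[T]$ fixing $T$ pointwise, such that $u_j\in\mathbb Ru_{r(j)}$ for all $j$. Moreover, for each $i\in T$, the vectors $u_j$ of the earlier neighbours $j$ of $i$ in $H[T]$ are linearly independent.*

(P2) *There is an orthogonal direct sum decomposition $E=E^{(1)}\oplus\dots\oplus E^{(b)}$ such that each $(E^{(c)})^\perp$ equals $E_{Z_c}$ for a tight set $Z_c$.*

*In particular, $H$ is $t$-positive if $\kappa=0$: take $b=1$ and $Z_1=\varnothing$.*

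*Proof.* Choose an orthonormal basis of $E\otimes\mathbb C$, adapted to the decomposition in case (P2). This identifies $E\otimes\mathbb C$ with $\mathbb C^k$, carrying its standard bilinear form. We first make two observations.

*Transfer.* Suppose $u$ lies in the image of a polynomial map $\Phi:\mathbb C^a\to\mathbb C^{n\times k}$ with rational coefficients. Then there are a generic real configuration $v'$ and a linear surjection $M:\mathbb R^t\to\mathbb R^k$ such that $(Mv'_i)_i$ lies in the image of $\Phi$.

To see this, consider
$$\Psi(\theta,Y,g)=[\,\Phi(\theta)\mid Y\,]\,g,\qquad Y\in\mathbb C^{n\times\kappa},\quad g\in\mathbb C^{t\times t}.$$
The image of $\Psi$ contains the generic point $v$. So the coordinate functions of $\Psi$ are algebraically independent over $\mathbb Q$. The value of $\Psi$ at a generic real point is then a generic real configuration $v'$, and the first $k$ columns of $g^{-1}$ define $M$.

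*Parametrization.* Let $H_0$ be a subgraph of $H$ with ordered vertices, and let $L_i\ni u_i$ be coordinate subspaces of $\mathbb C^k$. Suppose that, for each $i$, the vectors of its earlier neighbours in $H_0$ have independent projections to $L_i$. Then there is a polynomial map over $\mathbb Q$ whose image contains the restriction of $u$ to $H_0$, and whose values $u'$ all satisfy $u'_i\in L_i$ and $\langle u'_i,u'_j\rangle=0$ on the edges of $H_0$.

We construct it one vertex at a time. The conditions on $u'_i\in L_i$ form a linear system whose matrix is polynomial in the earlier parameters. At the parameters giving $u$, this matrix has full row rank. After reordering columns, write it as $(R_1\mid R_2)$, with $R_1$ square and invertible at those parameters. With new parameters $y$, the vector
$$\big(-\operatorname{adj}(R_1)R_2y,\ \det(R_1)\,y\big)$$
always solves the system. When $R_1$ is invertible, it gives every solution.

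*Case (P1).* Parametrize $H[T]$ with all $L_i=\mathbb C^k$. For $j\notin T$, put $u'_j=\theta_ju'_{r(j)}$ with a new parameter $\theta_j$. All resulting configurations are orthogonal on the edges of $H$. By transfer, the nonzero semidefinite form $(x,y)\mapsto Mx\cdot My$ lies in $S(v')$.

*Case (P2).* Let $L_i$ be the sum of the complexified $E^{(c)}$ with $i\notin Z_c$. Then $u_i\in L_i$. Let $\mathcal B(v)$ be the space of tuples $(Q_1,\dots,Q_b)$ of symmetric forms on $V$ with $Q_c(v_j,\cdot)=0$ for all $j\in Z_c$. Each edge $ij$ of $H$ defines a functional $\ell_{ij}=\sum_cQ_c(v_i,v_j)$ on $\mathcal B(v)$.

Choose a spanning subgraph $H_0$ of $H$ whose functionals form a basis of the span of all the $\ell_{ij}$. This is a condition on ranks of matrices that are polynomial in $v$, so it holds at every generic configuration.

By tightness, $Q_c(v_i,v_j)$ depends only on the $E^{(c)}$-components of $u_i$ and $u_j$, and it does so bilinearly. It vanishes if $i\in Z_c$. So a linear relation among the projections to $L_i$ of the vectors of the $H_0$-neighbours of $i$ would give a relation among the corresponding $\ell_{ij}$. These projections are therefore independent.

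Apply parametrization and transfer. Let $Q'_c(x,y)$ be the dot product of the $c$th blocks of $Mx$ and $My$. The tuple $(Q_c')$ lies in $\mathcal B(v')$ and satisfies the equations of $H_0$. It therefore satisfies those of $H$. So $\sum_cQ'_c$ is a nonzero positive semidefinite member of $S(v')$. ∎

**Proof of Theorem B.** Let $H$ be the complement of $G$, and let $t=\lfloor(1+\sqrt{8m+1})/2\rfloor$. Then $\binom t2\le m<\binom{t+1}2$ and $1\le t\le n$. The hypothesis $m\ge\binom{2\Delta}2$ says that $t\ge2\Delta$.

In dimension $t$, equation (3) gives $S\ne0$. Proposition 2 forces $\kappa=0$, so $H$ is $t$-positive by Lemma 3. By (2), $\operatorname{mlt}(G)\ge n-t+1$. If $t=1$, we are done.

Otherwise, suppose that $S\neq0$ in dimension $t-1$. There Proposition 2 gives $2\nu\le\kappa(2\Delta-t)\le0$. Then (3) gives $\dim S=\binom t2-m\le0$, a contradiction. By (2), $\operatorname{gcr}(G)\le n-t+1$. ∎

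**Remark.** The condition $t\ge2\Delta$ cannot be relaxed to $t\ge2\Delta-1$. For $\Delta\ge3$, let $H$ consist of $K_{\Delta,\Delta}$ and disjoint edges, with $m=\binom{2\Delta-1}2$. Then $t=2\Delta-1$. In dimension $t-1$, the spans of the two sides of $K_{\Delta,\Delta}$ share a plane, which gives $\nu\ge1$. So $S\ne0$ in that dimension, and the formula for $\operatorname{gcr}$ fails.

## 5. Dimensions at most six

**Proposition 4.** *If $t\le6$ and $S\ne0$, then $H$ is $t$-positive, unless $t=6$ and $H$ consists of two disjoint copies of $K_5$ and isolated vertices.*

The proof occupies this section and proceeds by induction on $t$.

### 5.1. Reductions

Adding an edge on two new generic vertices lowers a positive value of $\dim S$ by exactly one. Do this until $\dim S=1$, and call the result $H^+$. Let $Q$ span its space $S$. Now add all pairs $i\neq j$ with $Q(v_i,v_j)=0$, and call the result $H^*$.

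If $H^*$ is $t$-positive, then so is $H$. Suppose instead that $t=6$ and $H^*$ is the exceptional graph. By (3), $e(H^+)\ge20$, so $H^+=H^*$. This graph has no component $K_2$, so $H=H^*$. We may therefore replace $H$ by $H^*$.

Suppose that $u_i=0$ for some $i$. Then $t\geq 2$, and $Q$ descends to $V/\mathbb Rv_i$. Projection along $v_i$ sends the other vectors to a generic configuration in $\mathbb R^{t-1}$. By induction, $H-i$ is $(t-1)$-positive.

This projection of configurations is continuous and surjective on the open set where the last coordinate of $v_i$ is nonzero. Pulling back semidefinite forms along it shows that $H$ is $t$-positive.

From now on we may assume:

> $\dim S=1$; every $u_i$ is nonzero; and distinct $i,j$ are adjacent in $H$ exactly when $\langle u_i,u_j\rangle=0$.

If $k=1$, then $H$ has no edges, so $t=1$ and $\kappa=0$. Lemma 3 covers $\kappa=0$. The remaining cases are $\kappa\in\{1,2\}$ and $(k,\kappa)\in\{(2,3),(2,4),(3,3)\}$.

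### 5.2. The cases $\kappa=1$ and $\kappa=2$

For $A\in\mathcal A$, let $b_A(\xi,\eta)=\langle A\xi,\eta\rangle$. This symmetric form on $E^n$ has rank $k\cdot\operatorname{rank}A$. By Lemma 1(c), it vanishes identically on $N^\perp$. A symmetric form that vanishes identically on a subspace of codimension $c$ has rank at most $2c$. So Lemma 1(b) gives $\operatorname{rank}A\le2\kappa$.

**Step 1.** *There are $A\in\mathcal A\otimes\mathbb C$ and $0\ne x\in K\otimes\mathbb C$ with $\operatorname{rank}A\le3$ and $\varphi(A)=x^2$.*

This follows from Lemma 1(a) unless $\kappa=2$ and some $A_0\in\mathcal A$ has rank 4. In that case $b_{A_0}$ has rank $4k$, and $N^\perp$ has codimension at most $2k$. So $N^\perp$ is a maximal subspace on which $b_{A_0}$ vanishes. It therefore contains the radical $(\ker A_0)\otimes E$.

For $A\in\mathcal A$ and $z\in\ker A_0$, Lemma 1(c) gives $(Az)\otimes E\subseteq N$. Every $F_i$ is a proper subspace of $E$, so $Az=0$. Thus all members of $\mathcal A$ are forms on the four-dimensional space $\mathbb R^n/\ker A_0$.

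Choose a linear right inverse $s:\operatorname{Sym}^2K\to\mathcal A$ of $\varphi$. The $4\times4$ determinant of $s(x^2)$ is a binary form of degree 8 in $x$, so it has a nonzero complex root. This proves Step 1.

**Step 2.** *$H$ contains a complete bipartite graph with nonempty sides $I,J$ such that $|I|+|J|>t$.*

Take $A$ from Step 1. Write $A_{ij}=q_i\cdot q_j$ with $q_i\in\mathbb C^\rho$, where $\rho=\operatorname{rank}A\le3$. The $q_i$ are isotropic, because $A$ has zero diagonal. In dimension at most three, two nonzero isotropic vectors are orthogonal exactly when they are parallel. So the support of $A$ is a complete multipartite graph, with at least two parts, on $U=\{i:q_i\ne0\}$.

If $|U|\le t$, then $\pi$ is injective on $\mathbb C^U$, and $\varphi(A)=x^2$ forces $A$ to have rank one. This is impossible for a symmetric matrix with zero diagonal. So $|U|>t$. Let $I$ be one part, and let $J$ be the union of the others.

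**Step 3.** *Condition (P2) holds.*

The subspaces $E_I$ and $E_J$ are nonzero and orthogonal, and together they span $E$. Hence $E=E_I\oplus E_J$, and each summand is the orthogonal complement of the other. By (4), $\pi$ embeds each of $D(I)$ and $D(J)$ in $K$. Also
$$\dim D(I)+\dim D(J)=|I|+|J|-k\ge\kappa+1 .$$
If both dimensions equal $\kappa$, then $I$ and $J$ are tight, and (P2) holds.

Otherwise $\kappa=2$, and we may assume that $D(I)=\mathbb R\alpha$ and $\dim D(J)=2$. In particular, $J$ is tight. Put $x_1=\pi(\alpha)\neq0$, $k_I=\dim E_I$ and $k_J=\dim E_J$. By Lemma 1(d), $N$ contains
$$N_0=(\alpha\otimes E_J)\oplus(D(J)\otimes E_I),$$
which has dimension $2k-k_J$. Thus $N^\perp$ has codimension at most $k_J$ in
$$N_0^\perp=(\alpha^\perp\otimes E_J)\oplus(D(J)^\perp\otimes E_I).$$

By Lemma 1(a), we can choose $A\in\mathcal A$ with $\varphi(A)\notin x_1\cdot K$. Let $\rho_1$ and $\rho_2$ be the ranks of the form $A$ restricted to $\alpha^\perp$ and to $D(J)^\perp$. Computing the rank of $b_A$ on $N_0^\perp$ gives
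$$\rho_1k_J+\rho_2k_I\le2k_J.\tag{8}$$

Regard vectors in $\mathbb R^n$ as linear polynomials and symmetric matrices as quadratic polynomials. With $D=D([n])=\pi^{-1}(K)$, we have $A\in\operatorname{Sym}^2D$.

If $\rho_1=0$, then $A\in\alpha\cdot D$, contrary to the choice of $A$. If $\rho_1=1$, then $A=\pm\gamma^2+\alpha\zeta$ with $\gamma\in D\setminus\mathbb R\alpha$. The zero diagonal forces $\gamma$ to be supported on $I$, contradicting $D(I)=\mathbb R\alpha$. So (8) gives $\rho_1=2$ and $\rho_2=0$.

Over $\mathbb C$ we can now write
$$A=\beta\gamma+\alpha\zeta,\qquad\beta,\gamma,\zeta\in D\otimes\mathbb C.$$
Since $\rho_2=0$, the polynomial $A$ vanishes modulo $D(J)$. So one of $\beta,\gamma$, say $\beta$, vanishes modulo $\alpha$ and $D(J)$. After adjusting $\zeta$, we may assume $\beta\in D(J)\otimes\mathbb C$. Then $\alpha\zeta$ vanishes modulo $D(J)$, so $\zeta\in D(J)\otimes\mathbb C$.

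It follows that $\alpha\zeta$ is supported on edges of $H$, and hence so is $\beta\gamma$. Thus the supports of $\beta$ and $\gamma$ are disjoint and completely joined in $H$. The same is then true of
$$J'=\operatorname{supp}\beta\subseteq J\qquad\text{and}\qquad I'=I\cup\operatorname{supp}\gamma .$$

By the choice of $A$, neither $\pi(\beta)$ nor $\pi(\gamma)$ is a multiple of $x_1$. So $I\cup J'$ and $I'$ are tight. The vectors $\alpha,\beta,\gamma$ are independent, but their images lie in the plane $K\otimes\mathbb C$. Hence $|I'|+|J'|>t$, and so $E=E_{I'}\oplus E_{J'}$.

The subspaces $E_I$ and $E_{J'}$ are nondegenerate and mutually orthogonal. This gives an orthogonal decomposition
$$E=E_I\oplus E_{J'}\oplus E_{I\cup J'}^\perp .$$
The orthogonal complements of its three summands are $E_J$, $E_{I'}$ and $E_{I\cup J'}$. All three index sets are tight, so (P2) holds.

### 5.3. The cases $k=2$ and $\kappa\in\{3,4\}$

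Partition $[n]$ into classes according to the line $\mathbb Ru_i$. The *excess* of a class is its size minus one. By (4), each excess is at most $\kappa$. By Lemma 1(b) and (d), the total excess is at most $2\kappa$.

Each nontrivial component of $H$ is either a complete bipartite graph between two orthogonal classes or a clique on an isotropic class. There are at most two isotropic classes.

Suppose that no isotropic class has three or more members. Let $T$ contain all vertices of the isotropic classes and one vertex from every other class. Then $H[T]$ has maximum degree at most one, and (P1) holds.

Otherwise, let $h\ge2$ be the total excess of the isotropic classes of size at least three. We compute $\dim\mathcal A$ component by component. After rescaling the $u_i$, the equations $Au=0$ say that all row sums of $A$ vanish.

- A bipartite component whose classes have excesses $\varepsilon,\varepsilon'$ contributes $\varepsilon\varepsilon'$. Together these contribute at most $\lfloor(2\kappa-h)^2/4\rfloor$.
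- A clique of size $2,3,4,5$ contributes $0,0,2,5$, respectively.

This gives the following upper bounds on $\dim\mathcal A$.

| $h$ | 2 | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|---|
| $\kappa=3$ | 4 | 4 | 1 | 2 | 4 | – | – |
| $\kappa=4$ | 9 | 8 | 9 | 4 | 6 | 7 | 10 |

By Lemma 1(a), $\dim\mathcal A=\nu+\binom{\kappa+1}2$. So $\kappa=4$, $h=8$ and $\nu=0$. Thus $t=6$ and $H$ contains two disjoint copies of $K_5$. By (3), $e(H)=20$, so $H$ is the exceptional graph.

### 5.4. The case $k=\kappa=3$

Here (3) and Lemma 1(a) give $e(H)=20+\nu$ and $\dim\mathcal A=6+\nu$. Hence
$$e(H)\ge20,\qquad\dim(\mathcal Hu)=14,\qquad\dim N\le9.$$

Regard the parallel classes of the $u_i$ as *points* of the projective plane $\mathbb P(E)$, and choose a representative vertex for each. Let $\varepsilon_p$ be the excess of the point $p$, and let $\mu=\sum_p\varepsilon_p$. By (4), $\varepsilon_p\le3$, and each projective line carries at most five of the $u_i$.

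Let $H^\circ$ be the graph joining distinct orthogonal points. It contains no 4-cycle, since two distinct points have only one common orthogonal point. Obtain $H^\bullet$ from $H^\circ$ by adding a loop at each isotropic point with $\varepsilon_p>0$. A looped point counts once as its own neighbour. Put
$$\lambda_p=\deg_{H^\bullet}(p)-2,\qquad \sigma_p=\sum_{q\text{ a neighbour of }p\text{ in }H^\bullet}\varepsilon_q .$$
Counting the vectors on the line $p^\perp$ gives
$$\lambda_p+\sigma_p\le3.\tag{9}$$

**Two dimension bounds.** Order the points arbitrarily. Let $b_p$ be the number of earlier neighbours of $p$, plus one if $p$ is looped. Then
$$2\mu+\sum_p\min(2,b_p)\le14.\tag{10}$$

To see this, order the vertices with the representatives first, in the given order. We exhibit vectors in $\mathcal Hu$, sorted by their last nonzero coordinate.

- A non-representative $j$ has a relation $z$ with its representative. By Lemma 1(d), $z\otimes u_j^\perp\subseteq N\subseteq\mathcal Hu$. This gives two vectors that end at $j$, with independent values there.
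- An edge from a representative $i$ to an earlier representative $j$ gives $e_i\otimes u_j+e_j\otimes u_i$. This ends at $i$ with value $u_j$.
- Suppose $i$ represents a looped point, and $j\neq i$ has $u_j=au_i$. The edge $ij$ gives $(ae_i+e_j)\otimes u_i$, and the first item gives $(e_j-ae_i)\otimes u_i$. So $e_i\otimes u_i\in\mathcal Hu$.

Vectors at two distinct points are independent, so (10) follows.

The second bound is that, for any set $P$ of at most three points,
$$2\mu+\sum_{p\in P}\max(\lambda_p,0)\le9.\tag{11}$$

Indeed, the representatives of the neighbours of $p$ lie on the line $p^\perp$. Their space of relations has dimension $\max(\lambda_p,0)$. A nonzero relation involves at least three points of $p^\perp$, and at most two of these lie on the other chosen lines. So the relation spaces for $p\in P$ are independent. They are also independent of the relations within classes, since those involve non-representatives. Now (11) follows from Lemma 1(d) and $\dim N\le9$.

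We will combine (10) with random orderings. If $p$ has $a\ge3$ neighbours other than itself in a randomly ordered set containing $p$, then
$$\mathbb E\min(2,b_p)\ge\frac{2a-1}{a+1}\ge\frac54 .$$
For a looped point with at least two other neighbours, the expectation is at least $5/3$. Recall that the *3-core* of a graph is what remains after repeatedly deleting vertices of degree at most two.

**Step 1.** *The 3-core $W$ of $H^\circ$ is empty.*

Suppose not. Order $W$ randomly, and follow it by the other points in reverse order of deletion. Then (10) gives
$$2\mu+\tfrac54|W|+e(H^\circ)-e(W)\le14.$$
The maximum numbers of edges in graphs without 4-cycles on $4,5,\dots,11$ vertices are $4,6,7,9,11,13,16,18$, respectively [5]. Since $e(W)\ge3|W|/2$, we get $|W|\ge10$.

The displayed inequality now forces $\mu=0$, $|W|\le11$ and $e(H^\circ)-e(W)\le1$. So $e(H)=e(H^\circ)\le19$, a contradiction.

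Thus the points can be ordered so that each has at most two earlier neighbours in $H^\circ$. If $H^\bullet$ has no loops, then (P1) holds with $T$ the set of representatives. It remains to rule out loops.

**Step 2.** *$H^\bullet$ has no loops.*

Suppose it has one. Counting the edges of $H$ between and within classes gives
$$e(H)=\sum_{pq\in H^\circ}(1+\varepsilon_p)(1+\varepsilon_q)+\sum_{p\text{ looped}}\binom{\varepsilon_p+1}2=e(H^\circ)+2\mu+X,$$
where
$$X=\sum_p\varepsilon_p\Big(\lambda_p+\frac{\sigma_p}2\Big)-\frac12\sum_{p\text{ looped}}\varepsilon_p .$$
By Step 1 and (10), $e(H^\circ)+2\mu\le14$, so $X\ge6$. By (9), $X\le3\mu-\frac12$. Hence $\mu\ge3$.

Suppose the 3-core of $H^\bullet$ contains a point $p$. Three of its neighbours $q$ in the core give three distinct lines $q^\perp$ through $p$. Each of these lines contains two further points of the core. So the core has at least seven points. Ordering it randomly, (10) gives $14\ge6+\frac{35}4$, which is false.

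Hence there is an ordering with every $b_p\le2$. Now (10) also counts the loop, and gives $e(H^\circ)+2\mu\le13$. Therefore $X\ge7$. Using (9) again,
$$7\le X\le\frac{3\mu-1}2+\frac12\sum_p\varepsilon_p\lambda_p .\tag{12}$$
Equality on the right requires $\sigma_p=3-\lambda_p$ whenever $\varepsilon_p>0$. By (11), $\mu\in\{3,4\}$.

*Suppose $\mu=4$.* By (11), at most one $\lambda_p$ is positive, and that one equals 1. So $\sum\varepsilon_p\lambda_p\le3$, and equality holds throughout (12). This requires a point with $\varepsilon_p=3$, $\lambda_p=1$ and $\sigma_p=2$. But the nonzero excesses are then 3 and 1, so $\sigma_p$ cannot be 2.

*Suppose $\mu=3$.* If some $\varepsilon_p=3$, then $p$ is the looped point. Thus $\sigma_p=3$ and $\lambda_p\le0$, contradicting (12).

Otherwise all excesses are at most 2, and (11) gives $\sum\varepsilon_p\lambda_p\le6$. Again equality holds throughout (12). This requires two points $p,q$ with
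$$(\varepsilon_p,\lambda_p,\sigma_p)=(2,3,0),\qquad(\varepsilon_q,\lambda_q,\sigma_q)=(1,0,3).$$
But $\sigma_q=3$ forces $p$ and $q$ to be adjacent, contradicting $\sigma_p=0$.

This proves Step 2 and completes the proof of Proposition 4. ∎

## 6. Proofs of Theorem A and Corollary C

**Proof of Theorem A.** Let $H$ be the complement of $G$, and put $t=n+1-\operatorname{gcr}(G)\le6$. By (2), $S\ne0$. If $G\not\cong B_n$, then $H$ is $t$-positive by Proposition 4. So (2) gives $\operatorname{mlt}(G)\ge\operatorname{gcr}(G)$, and Uhler's inequality gives equality.

Isolated vertices of $H$ do not affect $S(v)$. The values for $B_n$ therefore follow from (2) and the known values for $K_{5,5}$ [3]. ∎

**Proof of Corollary C.**

1. If $n\ge6$, then (3) with $t=6$ gives $\dim S\ge21-20>0$. So $\operatorname{gcr}(G)\ge n-5$. This inequality is trivial for $n<6$. Now apply Theorem A.

2. If $\operatorname{gcr}(G)\le4$, apply [2]. Otherwise $\operatorname{gcr}(G)\ge5\ge n-5$, and Theorem A applies.

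3. The complement has maximum degree at most 3. If it has at least 15 edges, apply Theorem B. Otherwise apply part 1.

4. By [2], we may assume $\operatorname{gcr}(G)=d+2$ with $d\ge3$. Then $G$ is not $d$-independent.

   Call a graph *$d$-sparse* if each subgraph on $n'\ge d+2$ vertices has at most $dn'-\binom{d+1}2$ edges. A connected $d$-sparse graph with minimum degree at most $d+1$ and maximum degree at most $d+2$ is $d$-independent [12]. A 5-regular 3-sparse graph is 3-independent [17]. Hence $G$ is not $d$-sparse.

   Let $G'$ be a subgraph on $n'$ vertices that violates the count. Then $\operatorname{gcr}(G')\ge d+2$. Also $3n'-5\le e(G')\le5n'/2$, so $n'\le10$. If $G'\cong K_{5,5}$, then connectivity and the degree bound force $G\cong K_{5,5}$. Otherwise part 2 gives $\operatorname{mlt}(G)\ge\operatorname{mlt}(G')\ge d+2$. ∎
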